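\documentclass[runningheads,11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cnt}{\mathrm{cnt}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\pagestyle{headings}
\title{Fast FPT algorithms for vertex subset and vertex partitioning problems without a boolean decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Fast FPT algorithms without a boolean decomposition}
\institute{}
\maketitle

\begin{abstract}
Many NP-hard vertex subset and vertex partitioning problems can be solved in time single exponential in boolean-width, provided that a decomposition comes with the graph. The known ways of obtaining a decomposition make the runtime double exponential. We show that the decomposition is not needed. Given only an $n$-vertex graph of boolean-width $k$, a randomized algorithm counts its independent sets and its dominating sets of each size in time $2^{O(k\log^2k)}n^{O(1)}$. Every vertex subset and vertex partitioning problem of Telle and Proskurowski is solved, and its solutions are counted, in time $2^{O(k\log^3k)}n^{O(1)}$. On graphs of bounded mim-width the runtime is $n^{O((\log\log n)^2)}$, again without a decomposition. The algorithm does dynamic programming along a poor ordering of the vertices and stores its very large tables as programs that evaluate polynomials. The existence of a good decomposition ensures that short programs can be found, although that decomposition is never computed.
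\end{abstract}

\section{Introduction}
An NP-hard graph problem often becomes tractable once the graph has been divided recursively along simple cuts. Fixed parameter tractable (FPT) algorithms built on this idea pay twice, once to find the cuts and once to do dynamic programming along them. This paper is about a parameter for which the second cost is very low and the first has remained very high. The problems we consider are the vertex subset and vertex partitioning problems of Telle and Proskurowski~\cite{TP97}. They include Independent Set, Dominating Set, Perfect Code and $H$-Coloring.

Boolean-width was introduced by Bui-Xuan, Telle and Vatshelle~\cite{BTV09}. It measures a cut by the logarithm of the number of unions of neighborhoods across it. Given a decomposition of boolean-width $k$, they solve all of the above problems in time $2^{O(k^2)}n^{O(1)}$. If a vertex only has to tell zero neighbors in a class from at least one, as in Independent Set and Dominating Set, the time is $2^{O(k)}n^{O(1)}$~\cite{BTV11,BTV13}. Boolean-width is at most the clique-width, and it can be exponentially smaller than both clique-width and rank-width~\cite{BTV09}. It is logarithmic in $n$ on interval graphs, permutation graphs and many other classes~\cite{BV13}.

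The main problem left open in~\cite{BTV09} is to find the decomposition. The substitute proposed there is a rank decomposition. Its width can be exponential in $k$, so the total runtime is double exponential in $k$. Recent progress on computing rank-width~\cite{KO26} and approximating clique-width~\cite{CW26} does not remove the exponential gap between these parameters and boolean-width. Computing boolean-width is NP-hard~\cite{SV16}, and the closely related mim-width is NP-hard even for a fixed value~\cite{BBD25}. The closest earlier result that avoids decompositions is due to Bergougnoux, Korhonen and Razgon~\cite{BKR23}. They solve Independent Set in quasi-polynomial time on graphs of bounded sim-width, and hence of bounded mim-width. To our knowledge, no algorithm has been published that takes only the graph and is single exponential in its boolean-width.

We give such algorithms for the whole class of problems. They also count the solutions of each size exactly. The table shows the dependency on the boolean-width $k$, where $d$ is the number up to which a vertex has to count its neighbors.
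\begin{center}
\begin{tabular}{l|c|c|c}
 & \ decomposition given\ \ & \ graph only, via rank-width\ \ & \ graph only, this paper\\ \hline
$d=1$\rule{0pt}{15pt} & $2^{O(k)}$ & $2^{2^{O(k)}}$ & $2^{O(k\log^2k)}$\\
any fixed $d$\ \ & $2^{O(k^2)}$ & $2^{2^{O(k)}}$ & $2^{O(k\log^3k)}$
\end{tabular}
\end{center}
A simple estimate (Lemma~\ref{lem_nec}) lowers the entry $2^{O(k^2)}$ to $2^{O(k\log k)}$. So in both rows the missing decomposition costs a factor $\log^2k$ in the exponent. The results extend to connected variants of the problems, and give runtime $n^{O((\log\log n)^2)}$ on graphs of bounded mim-width. We do not reach $2^{O(k)}$, and we do not approximate boolean-width. The algorithms are randomized and their hidden constants are very large.

The method is as follows. We order the vertices so that at every cut there are $2^{O(k)}\log n$ classes of twins. A dynamic programming table at such a cut is exponential in this number, which is far too large. We regard the table as a multilinear polynomial. This polynomial has small rank across every cut of an optimal boolean decomposition, whether or not we know that decomposition. Our main tool turns a black box evaluating such a polynomial into a short program evaluating it. The program for one table gives a black box for the next table, so we can go from table to table and compress each time. Alternating self-reduction with learning in this way is an idea of Impagliazzo and Wigderson~\cite{IW01}.

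Finally, we place the tool in its algebraic context. When the cuts are the prefixes of a \emph{known} order, such polynomials can be learned in polynomial time~\cite{BBBKV00,KS06}. Finding the order is NP-hard~\cite{BDGT24}, and the published recovery algorithms that we know of assume a generic or gapped input~\cite{BDGT24,CLZ22,C26}. Our tables come with no such guarantee. We therefore look for low-rank identities among partial derivatives one at a time, and do not ask that they fit a common tree. The proof borrows the concentration of rank on low-order derivatives~\cite{ASS13,FSS14}, the use of deliberately lopsided matrices~\cite{LST21}, and fingerprints and containers~\cite{BMS15,ST15}.

\section{Framework}\label{sec_def}
Let $G$ be a graph on $n\geq2$ vertices. We write $\overline A$ for the complement of a set $A$, and $[q]$ for $\{1,\dots,q\}$. Logarithms are in base $2$, and in runtimes $\log k$ stands for $\log(k+2)$. Two integers $q,d\geq1$ are fixed throughout.

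A \emph{partial coloring} $\chi$ maps some of the vertices to $[q]$. For a vertex $v$, let $\cnt_\chi(v)\in\{0,\dots,d\}^q$ be the vector whose $j$th entry is $\min(d,|N(v)\cap\chi^{-1}(j)|)$. We write $\oplus$ for addition of vectors followed by truncation at $d$.

\begin{definition}[Local problem]\label{def_local}
\emph{An instance of the $(q,d)$-{\sl local problem} consists of a graph $G$, a set $\Pi_v\subseteq[q]\times\{0,\dots,d\}^q$ for every vertex $v$, and weights $w(v,j)\in\{0,\dots,W\}$ for $j\in[q]$, where $W\geq1$. A coloring $\chi:V(G)\to[q]$ is {\sl valid} if $(\chi(v),\cnt_\chi(v))\in\Pi_v$ for all $v$. Its weight is $w(\chi)=\sum_vw(v,\chi(v))$. The task is to compute the number of valid colorings of each weight.}
\end{definition}

This contains the problems of~\cite{TP97}. For finite or co-finite $\sigma,\rho\subseteq\mathbb N$, a set $X$ is a \emph{$(\sigma,\rho)$-set} if $|N(v)\cap X|$ lies in $\sigma$ for $v\in X$ and in $\rho$ for $v\notin X$. The \emph{vertex subset problems} ask for a smallest or largest such set. The \emph{vertex partitioning problems} ask for a partition $V_1,\dots,V_q$ in which $|N(v)\cap V_j|$, for $v\in V_i$, lies in a prescribed finite or co-finite set $D_q[i,j]$. In both cases we take the least $d\geq1$ such that each of the prescribed sets contains all or none of the integers $\geq d$.

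\begin{definition}[Decomposition tree and width]
\emph{A {\sl decomposition tree} of a finite set $U$ is a tree whose leaves are the elements of $U$ and whose other nodes have degree three. Each edge defines a cut $\{A,\overline A\}$ of $U$. Given a function on cuts, the {\sl width} of the tree is the largest value on one of its cuts. The {\sl width} of the function is the least width of a decomposition tree.}
\end{definition}

We will use the standard fact that if $Y\subseteq U$ and $|Y|\geq2$, then every decomposition tree has a cut with at least $|Y|/3$ elements of $Y$ on each side.

\begin{definition}[Boolean-width]
\emph{For $A\subseteq V(G)$, let $nec_d(A)$ be the number of different vectors $(\min(d,|N(v)\cap X|))_{v\in\overline A}$ with $X\subseteq A$. Let $\beta w_d(G)$ be the width of the function $\log\max(nec_d(A),nec_d(\overline A))$. The {\sl boolean-width} of $G$ is $\beta w(G)=\beta w_1(G)$.}
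\end{definition}

Thus $nec_1(A)$ counts the unions of neighborhoods across the cut. It equals $nec_1(\overline A)$~\cite[Theorem 1.2.3]{K82}. Clearly $\beta w(G)\leq\beta w_d(G)$. The \emph{cut-rank} $\rho_G(A)$ is the $GF[2]$-rank of the $A\times\overline A$ submatrix of the adjacency matrix. Its width is the \emph{rank-width} $rw(G)$, and $rw(G)\leq2^{\beta w(G)}$~\cite{BTV09}. We need one more width, defined for polynomials.

\begin{definition}[Tensor-width]
\emph{Let $f$ be a multilinear polynomial over a field $\F$ in the variables $x_i$, $i\in U$. For $A\subseteq U$, let $\tau_f(A)=\log r$, where $r\geq1$ is least such that $f=\sum_{j=1}^rg_jh_j$ with each $g_j$ in the variables of $A$ and each $h_j$ in those of $\overline A$. The width of $\tau_f$ is the {\sl tensor-width} of $f$.}
\end{definition}

This is the logarithm of the bond dimension of a best tree tensor network for $f$. For disjoint $A$ and $A'$ we have
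\begin{equation}\label{eq_subadd}
\tau_f(A\cup A')\leq\tau_f(A)+\tau_f(A').
\end{equation}
Indeed, let the $g_j$ for $A$ span the space $\mathcal G$, and those for $A'$ the space $\mathcal G'$. Then $f$ lies in the tensor product of $\mathcal G$, $\mathcal G'$ and the space of polynomials in the remaining variables.

For a matrix over any field, let $\rk(I,J)$ be the rank of the submatrix with rows $I$ and columns $J$. It is well known (see~\cite{OS06}) that
\begin{equation}\label{eq_submod}
\rk(I\cup I',J\cap J')+\rk(I\cap I',J\cup J')\leq\rk(I,J)+\rk(I',J').
\end{equation}
In particular $\rho_G$ is submodular. A submodular function can be minimized in polynomial time with polynomially many evaluations~\cite{S00}.

\section{Comparing boolean-width to other cut functions}\label{sec_param}
We need two things from the graph. The first is a bound on $\beta w_d$. The second is an ordering of the vertices that can be computed quickly and has few classes of twins at each cut. For the first we start from the small representatives of~\cite{BTV09,BV13} and apply perfect hashing.

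\begin{lemma}\label{lem_nec}
If $\beta w(G)\leq k$, then $\beta w_d(G)=O(k\log k)$.
\end{lemma}
\begin{proof}
Let $nec_1(A)\leq2^k$, and let $X\subseteq A$ be inclusion-minimal among the sets that give a certain vector. Every $x\in X$ has a neighbor $y_x\in\overline A$ with at most $d$ neighbors in $X$. Draw an arc from $x$ to each other neighbor of $y_x$ in $X$. This digraph has out-degree at most $d-1$, so it has an independent set $S$ with $|S|\geq|X|/(2d-1)$. For $x\in S$, the only neighbor of $y_x$ in $S$ is $x$. Hence the subsets of $S$ have different unions of neighborhoods, and $|X|\leq(2d-1)k$.

A random map $X\to[d]$ is injective on a given set of size at most $d$ with probability at least $d^{-d}$. There are at most $(|X|+1)^d$ such sets. So there are $t=O(\log k)$ maps such that each of these sets is mapped injectively by one of them. Each map divides $X$ into $d$ classes. Now $\min(d,|N(v)\cap X|)$ is the maximum, over the $t$ maps, of the number of classes that meet $N(v)$. The vector of $X$ is therefore determined by a list of $dt$ unions of neighborhoods, and $nec_d(A)\leq2^{kdt}$. The same holds for $\overline A$.
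\qed
\end{proof}

\begin{lemma}\label{lem_traces}
If $\beta w(G)\leq k$ and $\emptyset\neq Y\subseteq V(G)$, then the vertices outside $Y$ have at most $2|Y|\,4^k$ different neighborhoods in $Y$.
\end{lemma}
\begin{proof}
We may assume $|Y|\geq2$. In an optimal decomposition tree, take the smallest subtree containing $Y$, and cut it at its nodes of degree three. This gives fewer than $2|Y|$ paths, and every vertex outside $Y$ hangs from an inner node of one of them. A path divides $Y$ into two parts, one at each end. Each end edge of the path separates the part at that end from all vertices hanging from the path. So these vertices have at most $2^k$ different neighborhoods in each part.
\qed
\end{proof}

Given an ordering $v_1,\dots,v_n$, let $A_i=\{v_1,\dots,v_i\}$. Two vertices outside $A_i$ are \emph{$i$-twins} if they have the same neighbors in $A_i$. The next proof is the procedure of Oum and Seymour~\cite{OS06}, with its exhaustive search replaced by random weights in the spirit of~\cite{SF11}.

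\begin{lemma}\label{lem_order}
Given $G$ and an integer $k\geq\beta w(G)$, we can compute in expected polynomial time an ordering that has at most $216\cdot16^k(\log n+1)$ classes of $i$-twins for every $i$.
\end{lemma}
\begin{proof}
Let $r=2^k\geq rw(G)$ and $t=108r^2$.

\medskip\noindent\textbf{Claim \ref{lem_order}.1.}
\emph{Given a set $Y$ of $t$ vertices, we can find in expected polynomial time a set $Z$ with $\rho_G(Z)<\min(|Y\cap Z|,|Y\setminus Z|)$.}

\medskip\noindent\textit{Proof.}
Give the vertices of $Y$ independent random signs $\pm1$, and let $s(Z)$ be the sum of the signs in $Y\cap Z$. Find $Z$ maximizing $s(Z)-\rho_G(Z)$, by submodular minimization.

There is a set $Z_0$ with $\rho_G(Z_0)\leq r$ and with at least $36r^2$ vertices of $Y$ on each side. A sum of $h$ random signs takes any given value with probability at most $1/\sqrt h$. Hence the independent events $s(Z_0)>r$ and $s(\overline{Z_0})<-r$ each have probability at least $1/4$. If both occur, then
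$$s(Z)-\rho_G(Z)\geq s(Z_0)-\rho_G(Z_0)>\max(0,s(Y)).$$
This gives $s(Z)>\rho_G(Z)$ and $-s(\overline Z)>\rho_G(Z)$, which implies the required inequality. We repeat until it holds. $\Box$

\medskip
Starting from $V(G)$, we split every set $A$ with $|A|\geq2$ and $\rho_G(A)\leq t$ into two nonempty sets of cut-rank at most $t$. If $\rho_G(A)<t$, we split off one vertex. Otherwise let $Y\subseteq\overline A$ index $t$ independent columns of the $A\times\overline A$ submatrix, and take $Z$ from the claim. Then $\rho_G(A\cup Z)\geq|Y\setminus Z|>\rho_G(Z)$, so $\rho_G(A\cap Z)<t$ by submodularity. Symmetrically $\rho_G(A\setminus Z)<t$. Neither part is equal to $A$, so both are nonempty.

Order the leaves of the resulting binary tree by always visiting the larger child first. Every $A_i$ is then a disjoint union of at most $\log n+1$ sets of the tree, so $\rho_G(A_i)\leq t(\log n+1)$. The neighborhood in $A_i$ of an outside vertex is determined by its neighborhood in a row basis of the $A_i\times\overline{A_i}$ submatrix. Lemma~\ref{lem_traces} gives the bound.
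\qed
\end{proof}

\section{Compressing polynomials of small tensor-width}\label{sec_poly}
In this section $K$ is an integer larger than some absolute constant, and $\F$ is a large prime field. We are given a black box evaluating a multilinear polynomial $f$ over $\F$, of tensor-width at most $K$. Its variables are indexed by $U=[m]$, where $m\leq2^K$. We fix a decomposition tree of width at most $K$ and call it the \emph{hidden tree}. It is used only in the analysis. Time is counted in field operations and calls to the black box.

For $S\subseteq U$, let $\partial_S=\prod_{i\in S}\partial/\partial x_i$ and $f_S=\partial_Sf$. By finite differences, a value of $f_S$ costs $2^{|S|}$ calls. Our plan is to find a small family of derivatives from which all derivatives of order $O(K)$ can be computed. This will allow us to carry the values of that family from a fixed point to any other point, one coordinate at a time.

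\subsection{Rules from submatrices of low rank}
Let $\omega(S)=\sum_{i\in S}(2^{m+1}+2^i)$, and write $S\prec S'$ if $\omega(S)<\omega(S')$. This is a total order in which smaller sets come first, and $\omega$ is additive on disjoint unions.

A \emph{program} is a sequence of instructions with values in the field $\F(x)$ of rational functions. Each instruction is an input $f_R$, a constant of $\F$, a sum or product of two earlier values, or the inverse of an earlier nonzero value. A program \emph{computes $S$ from} a family of sets if its last value is $f_S$ and each input $f_R$ has $R$ in the family.

\begin{lemma}\label{lem_diff}
Suppose that a program of length $L$ computes $S$ from $\mathcal X$, and let $T\cap S=\emptyset$. Then we can write down a program of length $2^{O(|T|+1)}L$ that computes $S\cup T$ from the sets $R\cup T'$ with $R\in\mathcal X$ and $T'\subseteq T\setminus R$. Both programs invert the same values.
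\end{lemma}
\begin{proof}
For each value $g$ we compute $\partial_{T'}g$ for all $T'\subseteq T$. For an input, $\partial_{T'}f_R$ is $f_{R\cup T'}$ if $R\cap T'=\emptyset$, and zero otherwise. Constants and sums are immediate, and for products we use the Leibniz rule. For $u=1/g$ and $T'\neq\emptyset$ we use $\partial_{T'}u=-u\sum_{T''\subsetneq T'}\partial_{T''}u\cdot\partial_{T'\setminus T''}g$.
\qed
\end{proof}

We call this \emph{differentiating the program along $T$}.

Let $H$ be the matrix over $\F(x)$, with rows and columns indexed by the subsets of $U$, given by $H[r,c]=\partial_r\partial_cf$. This entry is $f_{r\cup c}$ if $r\cap c=\emptyset$, and zero otherwise. From now on $\rk(I,J)$ is the rank of $H[I,J]$. We compute it by substituting a fresh random point. Until the proof of Theorem~\ref{thm_compress}, we assume that all ranks computed in this way are correct.

\begin{lemma}\label{lem_rank}
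If all members of $I$ are subsets of $A$, then
$$\rk(I,J)\leq2^{\tau_f(A)}\cdot|\{c\cap A:c\in J\}|.$$
\end{lemma}
\begin{proof}
Write $f=\sum_jg_jh_j$ as in the definition of $\tau_f(A)$. For $r\in I$ we have $H[r,c]=\sum_j(\partial_r\partial_{c\cap A}g_j)(\partial_{c\setminus A}h_j)$. So column $c$ is spanned by the vectors $(\partial_r\partial_{c\cap A}g_j)_{r\in I}$, which depend only on $j$ and $c\cap A$.
\qed
\end{proof}

A row $r$ of $H[I,J]$ is \emph{dependent} if it is spanned by the rows $r'\prec r$ of $H[I,J]$. Dependent columns are defined in the same way. Exactly $\rk(I,J)$ rows and $\rk(I,J)$ columns are not dependent.

\begin{lemma}\label{lem_rule}
Let $r\in I$ and $c\in J$ be disjoint, and both dependent in $H[I,J]$. Then a program of length polynomial in $|I|+|J|$ computes $r\cup c$ from sets $r'\cup c'\prec r\cup c$ with $r'\in I$ and $c'\in J$. It can be found with polynomially many rank computations. The only value that it may invert is a nonzero minor of $H[I,J]$.
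\end{lemma}
\begin{proof}
Let $I'=\{r'\in I:r'\prec r\}$ and $J'=\{c'\in J:c'\prec c\}$. Let $P=H[I_0,J_0]$ be a largest nonsingular submatrix of $H[I',J']$. Adding the row $r$ and the column $c$ to $H[I',J']$ does not increase its rank. Hence the Schur complement vanishes, that is,
$$f_{r\cup c}=H[r,J_0]\cdot\mathrm{adj}(P)\cdot H[I_0,c]\,/\det P.$$
If $P$ is empty, this reads $f_{r\cup c}=0$. Every nonzero entry of $H$ on the right is $f_{r'\cup c'}$ for disjoint $r',c'$ with $\omega(r')+\omega(c')<\omega(r)+\omega(c)$. Determinants have division-free programs of polynomial length~\cite{B84}.
\qed
\end{proof}

We call such a program a \emph{rule for $r\cup c$}, and the minor $\det P$ its \emph{pivot}. Pivots are the only values that we ever invert. Let $\ell$ be the least power of two with $\ell\geq3K$. Sets of size $\ell+1$ are easy to deal with, because we can try all ways of splitting them.

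\begin{lemma}\label{lem_large}
If $|S|=\ell+1$, we can find in time $2^{O(K)}$ a program that computes $S$ from its proper subsets.
\end{lemma}
\begin{proof}
Some cut of the hidden tree splits $S$ into two parts of size more than $K$. Let $I$ and $J$ be the power sets of these parts. By Lemma~\ref{lem_rank}, $\rk(I,J)\leq2^K<\min(|I|,|J|)$. So by trying all bipartitions of $S$ we find one with a dependent row $r$ and a dependent column $c$. Differentiate the rule for $r\cup c$ along $S\setminus(r\cup c)$. All inputs are then subsets of $S$ that precede $S$.
\qed
\end{proof}

\subsection{Finding a rule in a large family}
There are still $m^{\Theta(K)}$ smaller sets, and almost all of them must be eliminated. A hidden cut gives a block of low rank in $H$, but we can no longer afford to guess it. Submodular minimization finds a block of low rank when the fraction of rows inside the block exceeds the fraction of columns outside it. We create this situation by splitting sets very unevenly, and by drawing the columns from a much smaller ground set than the rows. Fix the constants
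$$\theta=2\cdot5^8,\qquad\eps=1/(64\theta).$$

\begin{lemma}\label{lem_dense}
Let $s$ be a positive multiple of $\theta$, and let $P\subseteq U$ have size $p$, where $p^\eps\geq32s$ and $p^{\eps s}\geq2^K$. Let $\E$ be a family of at least $p^{(1-\eps)s}/s!$ subsets of $P$ of size $s$. There is an algorithm with runtime $p^{O(s)}$ that finds a rule for some member of $\E$ with probability at least $p^{-s}$.
\end{lemma}
\begin{proof}
Let $a=s/\theta$ and $b=s-a$. A \emph{split} is a pair $(r,c)$ of disjoint sets with $|r|=a$ and $r\cup c\in\E$. Given $A\subseteq U$, a split is \emph{good} if $r\subseteq A$, and \emph{bad} if $|c\cap A|\geq s/2$. It may be both or neither. The \emph{surplus} of a set of splits is its number of good splits minus its number of bad splits.

\medskip\noindent\textbf{Claim \ref{lem_dense}.1.}
\emph{There is a set $A$ with $\tau_f(A)\leq2K$ for which the set of all splits has surplus at least $4^{-s}p^{(1-2\eps)s}/s!$.}

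\medskip\noindent\textit{Proof.}
Root the hidden tree by subdividing an edge, and let $U_u$ be the set of leaves below a node $u$. A \emph{cluster} is a set $U_u$, or a set $U_u\setminus U_v$ with $v$ below $u$. By~(\ref{eq_subadd}), applied to its complement, every cluster has $\tau_f\leq2K$. The \emph{mass} of a cluster is its number of elements in $P$.

We first show that a cluster of mass $y\geq2$ is a disjoint union of at most five clusters of mass at most $y/2$. Suppose that $U_u$ has mass in $(y/2,y]$. Take a lowest node $z$ in the subtree of $u$ such that $U_z$ has mass more than $y/2$. It is not a leaf, and $U_u$ divides into $U_u\setminus U_z$ and the sets of the two children of $z$. Now consider $U_u\setminus U_v$. List the subtrees hanging from the path from $u$ to $v$, and stop at the first one that brings the total mass above $y/2$. The subtrees before it form a cluster of mass at most $y/2$, and so do those after it. The subtree itself is divided in three if necessary.

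For a cluster $C$, let $\alpha(C)=|C\cap P|/p$, and let $\varphi(C)$ be the number of members of $\E$ with at least $s/2$ elements in $C$. Among the clusters that meet $P$, choose $C$ maximizing $\varphi(C)/\alpha(C)^{s/4}$, and write $\alpha=\alpha(C)$. Comparing with the cluster $U$, and counting ordered tuples, we get
$$\alpha^{s/4}|\E|\ \leq\ \varphi(C)\ \leq\ 2^s\alpha^{s/2}p^s/s!\ \leq\ 2^s\alpha^{s/2}p^{\eps s}|\E|.$$
Hence $\alpha^{s/4}\geq2^{-s}p^{-\eps s}$, and $\varphi(C)\geq2^{-s}p^{(1-2\eps)s}/s!$.

In particular $C$ has mass at least $s/2\geq2^8$. Eight rounds of halving divide $C$ into at most $5^8$ clusters, each with at most a fraction $2^{-8}$ of its mass. Every member counted by $\varphi(C)$ has at least $a$ elements in one of them. So one of them, say $A$, has at least $5^{-8}\varphi(C)$ good splits. By the choice of $C$ we have $\varphi(A)\leq(2^{-8})^{s/4}\varphi(C)=4^{-s}\varphi(C)$. So $A$ has at most $2^s\varphi(A)\leq2^{-s}\varphi(C)$ bad splits. The surplus is at least $(5^{-8}-2^{-s})\varphi(C)\geq2^{-s}\varphi(C)$. $\Box$

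\medskip
We now give the algorithm, which does not know $A$. Let $t=\lfloor p^{1/\theta}\rfloor$. Then $t\geq p^{32\eps}\geq2s$ and $t^b\leq p^a$. Choose a uniformly random set $Q\subseteq P$ of size $t$, and \emph{keep} the splits with $c\subseteq Q$. Let $\mathcal R$ consist of the $a$-subsets of $P$, and $\mathcal C$ of the $b$-subsets of $Q$. For $I\subseteq\mathcal R$ and $J\subseteq\mathcal C$ put
$$\Phi(I,J)=2p^a\,\rk(I,J)-|\{\text{kept }(r,c):r\in I\}|+|\{\text{kept }(r,c):c\notin J\}|.$$
By~(\ref{eq_submod}), this is a submodular function of the set $I\cup(\mathcal C\setminus J)$. We minimize it in time $p^{O(s)}$.

Suppose that $\Phi(I,J)<0$. Then more than $2p^a\,\rk(I,J)$ kept splits lie in $I\times J$. A row belongs to at most $t^b\leq p^a$ kept splits, and a column to at most $p^a$. Only $\rk(I,J)$ rows and $\rk(I,J)$ columns are not dependent. So some kept split has both its row and its column dependent, and Lemma~\ref{lem_rule} gives a rule for a member of $\E$.

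It remains to bound the probability that the minimum is negative. All splits are kept with the same probability, which is at least $(t/2p)^b$. By the claim, and since $4\cdot8^ss!\leq(32s)^s\leq p^{\eps s}$, the expected surplus of the kept splits is at least
$$8^{-s}p^{-2\eps s}p^at^b/s!\ \geq\ 4p^{-3\eps s}p^at^b.$$
This surplus never exceeds $p^at^b$. So with probability at least $2p^{-3\eps s}\geq p^{-s}$, it is at least $2p^{-3\eps s}p^at^b$. In that case consider
$$I^*=\{r\in\mathcal R:r\subseteq A\},\qquad J^*=\{c\in\mathcal C:|c\cap A|<s/2\}.$$
Lemma~\ref{lem_rank} gives $\rk(I^*,J^*)\leq2^{2K}t^{s/2}\leq p^{2\eps s}t^{s/2}$. Therefore
$$\Phi(I^*,J^*)\leq2p^at^{s/2}\left(p^{2\eps s}-p^{-3\eps s}t^{b-s/2}\right).$$
This is negative, because $t^{b-s/2}\geq t^{s/4}\geq p^{8\eps s}$.
\qed
\end{proof}

A family is \emph{down-closed} if it contains all subsets of its members. We show next that every large down-closed family is dense somewhere.

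\begin{lemma}\label{lem_container}
There is $M=2^{O(K\log K)}$, with $M\geq2^\ell$, such that the following holds. Let $\Delta$ be a down-closed family of more than $M$ subsets of $U$, each of size at most $\ell$. Then we can find, in time $2^{O(K)}|\Delta|^{O(1)}$, a subfamily $\E\subseteq\Delta$ together with $P$ and $s$ that satisfy the hypotheses of Lemma~\ref{lem_dense} and have $p^s=2^{O(K)}$.
\end{lemma}
\begin{proof}
For $2\leq p\leq2^K$, let $s(p)$ be the least positive multiple of $\theta$ with $p^{\eps s(p)}\geq2^K$. Then $s(p)\leq K/\eps+\theta$ and $p^{s(p)}\leq2^{(1/\eps+\theta)K}$. Let $p_0=(32(K/\eps+\theta))^{1/\eps}$, which is polynomial in $K$. For $p\geq p_0$ we have $p^\eps\geq32s(p)$.

Write $\Delta[P]$ for the family of members of $\Delta$ contained in $P$. Let $|P|=p\geq p_0$ and $s=s(p)$, and let $\E$ consist of the members of $\Delta[P]$ of size $s$. If $|\E|\geq p^{(1-\eps)s}/s!$, we are done. Otherwise we find $P'\subseteq P$ with
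\begin{equation}\label{eq_shrink}
|P'|<p^{1-\eps}\quad\text{and}\quad|\Delta[P']|\geq|\Delta[P]|/p^s,
\end{equation}
as follows.

For $D\subseteq P$ with $|D|\leq s$, let $\deg(D)$ be $(s-|D|)!$ times the number of members of $\E$ that contain $D$. If $|D|<s$, then $\deg(D)=\sum_{u\in P\setminus D}\deg(D\cup\{u\})$. Call $D$ \emph{light} if $\deg(D)<p^{(1-\eps)(s-|D|)}$. The empty set is light, and the members of $\E$ are not. For a light set $D$ with $|D|<s$, let $P_D$ be the set of $u\in P\setminus D$ such that $D\cup\{u\}$ is not light. The sum formula gives $|P_D|<p^{1-\eps}$.

Given $S\in\Delta[P]$, take a maximal light subset $D$ of $S$. All subsets of $S$ of size $s$ are in $\E$, so $|D|<s$. By maximality $S\setminus D\in\Delta[P_D]$. Hence $|\Delta[P]|\leq\sum_D|\Delta[P_D]|$. This sum has at most $p^s$ terms, and its largest term gives~(\ref{eq_shrink}).

We start with $P=U$ and repeat. If we never stop with a dense family, then $|P|<p_0$ after $O(\log K)$ steps. At that point $|\Delta[P]|\leq(p_0+1)^\ell$. Each step loses a factor $2^{O(K)}$, so $|\Delta|\leq2^{O(K\log K)}$. We take $M$ to be this bound.
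\qed
\end{proof}

\subsection{From rules to an evaluation procedure}
A rule for a set may refer to many other sets, and repeated use of rules could reach too many of them. To control this, we double the size of the sets in rounds.

\begin{lemma}\label{lem_doubling}
For $j=1,2,4,\dots,\ell$ we can construct a down-closed family $\Delta_j\ni\emptyset$ of at most $M$ sets of size at most $j$, with the following property. For any $S$ with $|S|\leq j$, we can write down in time $2^{O(K\log^2K)}$ a program that computes $S$ from $\{R\in\Delta_j:R\preceq S\}$. The construction uses $M^{O(1)}$ successful runs of Lemma~\ref{lem_dense}, and time $M^{O(1)}$ otherwise.
\end{lemma}
\begin{proof}
Let $L_j$ bound the time to write down one program of round $j$, and hence also its length. We show that $L_{2j}\leq M^{O(1)}L_j$. This gives $L_\ell\leq M^{O(\log\ell)}=2^{O(K\log^2K)}$. Let $\Delta_1$ consist of all sets of size at most one. Given $\Delta_j$ with $j<\ell$, put
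$$\Gamma=\{R\cup R':R,R'\in\Delta_j\}.$$
This family is down-closed and has at most $M^2$ members.

\medskip\noindent\textbf{Claim \ref{lem_doubling}.1.}
\emph{If $|S|\leq2j$, we can write down in time $M^{O(1)}L_j$ a program that computes $S$ from $\{R\in\Gamma:R\preceq S\}$.}

\medskip\noindent\textit{Proof.}
Divide $S$ into sets $S_1$ and $S_2$ of size at most $j$, and differentiate the program for $S_1$ along $S_2$. Its inputs become sets $R\cup T$ with $R\in\Delta_j$, $R\preceq S_1$ and $T\subseteq S_2\setminus R$. There are at most $2^jM$ of them. To compute one, differentiate the program for $T$ along $R$. The inputs are now sets $R'\cup R''$ with $R'\in\Delta_j$, $R'\preceq T$ and $R''\subseteq R\setminus R'$. They belong to $\Gamma$, and $\omega(R'\cup R'')\leq\omega(T)+\omega(R)\leq\omega(S)$. Each differentiation costs a factor $2^{O(j)}\leq M^{O(1)}$. $\Box$

\medskip
Start with $\Delta=\Gamma$. While $|\Delta|>M$, use Lemmas~\ref{lem_container} and~\ref{lem_dense} to find a rule of length $2^{O(K)}$ for some nonempty $S_0\in\Delta$, and remove from $\Delta$ all sets that contain $S_0$. The family stays down-closed. Let $\Delta_{2j}$ be the final family.

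Let $S$ be a set removed because of $S_0$. Differentiating the rule along $S\setminus S_0$ computes $S$ from $M^{O(1)}$ sets that precede $S$. These have size at most $2j$, so the claim applies to them. Thus in time $M^{O(1)}L_j$ we get a program that computes $S$ from members of $\Gamma$ that strictly precede $S$.

Finally let $S$ be any set of size at most $2j$. Concatenate, in increasing order, the programs just obtained for all removed sets $R\preceq S$, and append the program of the claim for $S$. Each removed set is computed before it is used. So the remaining inputs lie in $\Delta_{2j}$ and are at most $S$ in the order $\prec$. There are at most $M^2+1$ pieces, hence $L_{2j}\leq M^{O(1)}L_j$.
\qed
\end{proof}

\begin{theorem}\label{thm_compress}
Let $\gamma\geq1$ and $|\F|\geq2^{K^2+2\gamma}$. Suppose we are given a black box for a multilinear polynomial $f$ over $\F$ with at most $2^K$ variables and tensor-width at most $K$. In time $\gamma\,2^{O(K\log^2K)}$, and with probability at least $1-2^{-\gamma}$, we can construct a deterministic procedure that evaluates $f$ at any point in time $2^{O(K\log^2K)}$ and does not use the black box.
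\end{theorem}
\begin{proof}
Construct $\Delta=\Delta_\ell$. For all $S\in\Delta$ and $i\notin S$, Lemmas~\ref{lem_large} and~\ref{lem_doubling} give a program that computes $S\cup\{i\}$ from $\Delta$. Choose a random point $\xi\in\F^U$, and store these programs and the values $f_S(\xi)$ for $S\in\Delta$. Assume that no pivot vanishes at $\xi$.

To evaluate $f$ at a point $\eta$, we avoid division by zero as Strassen does~\cite{S73}, by working in the ring $\F[z]/(z^{m+1})$. Let $y^i$ be the point whose $j$th coordinate is $\xi_j+z(\eta_j-\xi_j)$ for $j\leq i$, and $\xi_j$ for $j>i$. Substituting $y^i$ is a homomorphism into this ring from the ring of rational functions defined at $\xi$, and it sends pivots to units. So all our programs can be run on values at $y^i$.

We know the values $f_S(y^0)$ for $S\in\Delta$. Suppose we know them at $y^{i-1}$. If $i\in S$, then $f_S(y^i)=f_S(y^{i-1})$. Otherwise multilinearity gives
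$$f_S(y^i)=f_S(y^{i-1})+z(\eta_i-\xi_i)\,f_{S\cup\{i\}}(y^{i-1}),$$
and a stored program supplies the last factor. After $m$ steps we have $f_\emptyset(y^m)=f(\xi+z(\eta-\xi))$. This polynomial in $z$ has degree at most $m$, so the truncation loses nothing. Its value at $z=1$ is $f(\eta)$.

We now account for errors. Each time a rule is needed, we run Lemma~\ref{lem_dense} up to $\lceil(K^2+\gamma)p^s\rceil$ times, and all runs fail with probability at most $2^{-K^2-\gamma}$. This happens for $2^{O(K\log K)}$ rules. In total there are $\gamma\,2^{O(K\log K)}$ rank computations and pivots. Each concerns a minor of degree $2^{O(K)}$, which by the Schwartz--Zippel lemma vanishes at a random point with probability at most $2^{O(K)}/|\F|$. The total error is at most $2^{O(K\log K)-K^2-\gamma}\leq2^{-\gamma}$.
\qed
\end{proof}

\begin{remark}\label{rem_sound}
The bound on the tensor-width is used only to show that the searches in Lemmas~\ref{lem_large} and~\ref{lem_dense} succeed. Every rule that is found is a true identity, given correct ranks. So if the tensor-width exceeds $K$, the construction may report failure, but it outputs a wrong procedure with probability at most $2^{-\gamma}$.
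\end{remark}

\section{Algorithms}\label{sec_algo}
Let an instance of the $(q,d)$-local problem be given, and let $v_1,\dots,v_n$ be the ordering of Lemma~\ref{lem_order}. Fix $\zeta\in\F$. We compute $\sum_\chi\zeta^{w(\chi)}$ over all valid colorings $\chi$, by adding one vertex at a time.

\subsection{Dynamic programming with compressed tables}
Let $B\subseteq\overline{A_i}$ be a set of \emph{boundary} vertices. A \emph{state} is a pair in $\Sigma=\{0,\dots,d\}^q\times\{0,\dots,q\}$. Its first component records what a boundary vertex sees in $A_i$. Its second component is the color of that vertex, where $0$ means uncolored. We use one variable $x_{u,\nu,j}$ for each $u\in B$ and each state $(\nu,j)$.

\begin{definition}[Table]
\emph{The {\sl table} of $(i,B)$ is the polynomial
$$Tab_{i,B}=\sum_{\chi,\psi}\zeta^{w(\chi)}\prod_{u\in B}x_{u,\,\cnt_\chi(u),\,\psi(u)}.$$
The sum is over all $\chi:A_i\to[q]$ and $\psi:B\to\{0,\dots,q\}$ such that $(\chi(v),\cnt_{\chi\cup\psi}(v))\in\Pi_v$ for every $v\in A_i$. Here $w(\chi)$ is summed over $A_i$.}
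\end{definition}

We have $Tab_{0,B}=\prod_{u\in B}\sum_jx_{u,0,j}$, and $Tab_{n,\emptyset}$ is the value we want. Every monomial contains exactly one variable of each $u\in B$. So the coefficient of a choice of states for some boundary vertices is obtained by substituting zeros and ones for their variables.

\begin{lemma}\label{lem_table}
For $B\neq\emptyset$, the tensor-width of $Tab_{i,B}$ is at most
$$\max\big(4q\cdot\beta w_d(G),\ \log(|\Sigma|+1)\big).$$
\end{lemma}
\begin{proof}
Take an optimal decomposition tree for $\beta w_d(G)$ and restrict it to the leaves in $B$. Replace each leaf $u$ by a binary tree on the $|\Sigma|$ variables of $u$. If one side of a cut consists of variables of a single vertex, then the table is a sum of at most $|\Sigma|+1$ products across it.

Every other cut comes from a cut $\{Z,\overline Z\}$ of the original tree. Divide $(\chi,\psi)$ into its parts on $Z$ and on $\overline Z$. The \emph{type} of the part on $Z$ consists of the vectors $\cnt_{\chi|Z}(v)$ and $\cnt_{\psi|Z}(v)$ for all $v\in\overline Z$. There are at most $nec_d(Z)^{2q}$ types. Define types on $\overline Z$ symmetrically. Once both types are fixed, the constraints, weights and variables belonging to the vertices of one side depend only on the part on that side. So the terms with a given pair of types sum to a single product. There are at most $2^{4q\cdot\beta w_d(G)}$ such pairs.
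\qed
\end{proof}

\begin{lemma}\label{lem_steps}
Each of the following tables can be evaluated at any point in polynomial time, using polynomially many evaluations of $Tab_{i,B}$:
\begin{itemize}
\item \emph{(forget)} $Tab_{i,B\setminus\{u\}}$, for $u\in B$;
\item \emph{(introduce)} $Tab_{i,B\cup\{u\}}$, if $u\notin A_i\cup B$ has at least $dq$ $i$-twins in $B$;
\item \emph{(advance)} $Tab_{i+1,B\setminus\{v_{i+1}\}}$, if $v_{i+1}\in B$ and $|\F|>n$.
\end{itemize}
\end{lemma}
\begin{proof}
To forget $u$, set $x_{u,\nu,0}=1$ for all $\nu$, and set the other variables of $u$ to zero.

To introduce $u$, let $D\subseteq B$ consist of $dq$ of its $i$-twins. There is a constant number of ways to choose states for $D\cup\{u\}$, so it suffices to evaluate the coefficient of each choice. This coefficient is zero unless all first components are equal. Suppose they are equal, and that color $j\in[q]$ is used $m_j$ times. Give the vertices of $D$ that same first component, color $\min(d,m_j)$ of them with $j$ for each $j$, and leave the others uncolored. A vertex of $A_i$ is adjacent to all or none of $D\cup\{u\}$, so its truncated counts do not change. The coefficient we want is therefore the coefficient of these states of $D$ in $Tab_{i,B}$.

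To advance, let $v=v_{i+1}$. For each state $(\nu,j)$ with $j\neq0$, take the coefficient of $x_{v,\nu,j}$ in $Tab_{i,B}$. In it, for every neighbor $u\in B$ of $v$, substitute
$$x_{u,\nu',j'}\ \leftarrow\ t_{j'}\cdot x_{u,\,\nu'\oplus e_j,\,j'}.$$
Here $e_j$ is the $j$th unit vector, $t_0=1$, and $t_1,\dots,t_q$ are new variables. This adds $v$ to what its boundary neighbors see. The exponent vector $\mu$ of $t_1,\dots,t_q$ counts the boundary neighbors of $v$ of each color. We extract the coefficient of every $\mu$ by interpolation from $(n+1)^q$ evaluations, add those with $(j,\nu\oplus\mu)\in\Pi_v$, and multiply by $\zeta^{w(v,j)}$. The sum of the results over all $(\nu,j)$ is the new table.
\qed
\end{proof}

Using Lemma~\ref{lem_steps} recursively would take exponential time. Instead we compress after every step.

\begin{theorem}\label{thm_main}
For fixed $q$ and $d$, there is a randomized algorithm that is given only an instance of the $(q,d)$-local problem and, with probability at least $1-2^{-n}$, solves it in time
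$$2^{O(\kappa\log^2\kappa)}\,(nW)^{O(1)},\qquad\text{where }\kappa=\beta w_d(G).$$
\end{theorem}
\begin{proof}
Assume first that we know $\kappa$, rounded up to a positive integer. Since $\beta w(G)\leq\kappa$, Lemma~\ref{lem_order} applies with $k=\kappa$. For each $i$, let $B_i$ contain $\min(dq,|C|)$ vertices from each class $C$ of $i$-twins. Then $|B_i|\leq2^{O(\kappa)}\log n$ and $B_n=\emptyset$.

We pass from $Tab_{i,B_i}$ to $Tab_{i+1,B_{i+1}}$ in three stages. First we introduce, one by one, the vertices of $B_{i+1}\cup\{v_{i+1}\}$ that are not in $B_i$. Each of them has $dq$ $i$-twins in $B_i$. Then we advance. Then we forget the boundary vertices outside $B_{i+1}$. In all there are $O(n^2)$ steps.

By Lemma~\ref{lem_table}, we can choose $K=O(\kappa+\log\log n)$ such that every table has at most $2^K$ variables and tensor-width at most $K$. Suppose we have a procedure that evaluates the current table in time $2^{O(K\log^2K)}$, as we do for $Tab_{0,B_0}$. Lemma~\ref{lem_steps} turns it into a black box for the next table. Theorem~\ref{thm_compress} then yields a procedure for the next table, with the same time bound, that does not call the old one. (A table without variables is stored as a number.) So each step takes $\gamma\,2^{O(K\log^2K)}n^{O(1)}$ field operations. The factor $2^{O(K\log^2K)}$ is $2^{O(\kappa\log^2\kappa)}$ if $\kappa\geq\log\log n$, and $n^{o(1)}$ otherwise.

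We do this for $nW+1$ values of $\zeta$ and interpolate. Take $\gamma=\Theta(n+\log W)$ with a large enough constant. Let the order of $\F$ be a prime, found by random sampling, that is larger than $q^n$, $nW+1$ and $2^{K^2+2\gamma}$ and has polynomially many bits. The coefficients in $\zeta$ are then the exact numbers of valid colorings. A union bound over all compressions gives the error bound.

If $\kappa$ is unknown, we try the values $1,2,3,\dots$ in turn. We abandon a run when a search fails, or when the run exceeds the time or the number of twin classes allowed for its value. We allow enough repetitions in Lemma~\ref{lem_order} that a run with a correct value fails there with probability at most $2^{-\gamma}$. By Remark~\ref{rem_sound}, the bound on the probability of a wrong answer also holds for values that are too small. Since $\kappa\leq n$, the extra runs cost a factor at most $n$ in time and in error.
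\qed
\end{proof}

\subsection{Vertex subset and vertex partitioning problems}
All algorithms below are randomized and receive only the graph. An optimal solution can be found by fixing the colors one at a time through the sets $\Pi_v$. Theorem~\ref{thm_main} and Lemma~\ref{lem_nec} give the result announced in the introduction.

\begin{corollary}\label{cor_main}
On $n$-vertex graphs of boolean-width $k$, every vertex subset and vertex partitioning problem can be solved, and its solutions counted, in time $2^{O(k\log^3k)}n^{O(1)}$. If $d=1$, the time is $2^{O(k\log^2k)}n^{O(1)}$.
\end{corollary}

\begin{remark}
The case $d=1$ covers Independent Set, Dominating Set, Total Dominating Set, Independent Dominating Set, and List $H$-Coloring for every fixed $H$.
\end{remark}

Since the counts are exact, the Cut\&Count technique~\cite{CNPPRW11} applies.

\begin{corollary}
A smallest or largest nonempty connected $(\sigma,\rho)$-set can be found within the bounds of Corollary~\ref{cor_main}. In particular, Connected Dominating Set can be solved in time $2^{O(k\log^2k)}n^{O(1)}$.
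\end{corollary}
\begin{proof}
Use two colors for the set $X$ and a third for its complement, and forbid edges between the first two. A $(\sigma,\rho)$-set with $h$ components gives $2^h$ valid colorings. Let a vertex $v\in X$ have weight $2n^2+r_v$, with $r_v\in[2n]$ random, and let the other vertices have weight zero. The weight of $X$ determines $|X|$. For a positive weight, the count is $2$ modulo $4$ exactly when the number of connected $(\sigma,\rho)$-sets of that weight is odd. By the isolation lemma~\cite{MVV87}, with probability at least $1/2$ the lightest connected set of optimal size is unique, and then it is detected. We repeat $O(n)$ times.
\qed
\end{proof}

The \emph{mim-width} of $G$ is the width of the function that gives the size of a largest induced matching in the bipartite graph of a cut.

\begin{corollary}
On graphs of bounded mim-width, every vertex subset and vertex partitioning problem can be solved, and its solutions counted, in time $n^{O((\log\log n)^2)}$. For $d=1$ the same holds on graphs of boolean-width $O(\log n)$.
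\end{corollary}
\begin{proof}
In both cases $\beta w_d(G)=O(\log n)$. For mim-width this is due to~\cite{BV13}. It also follows from the proof of Lemma~\ref{lem_nec}, where the edges $xy_x$ with $x\in S$ form an induced matching across the cut, so that $X$ has bounded size.
\qed
\end{proof}

\section{Conclusion and Perspectives}\label{sec_conclu}
A good approximation of boolean-width was sought in~\cite{BTV09} as the missing first step of fast algorithms. For vertex subset and vertex partitioning problems, this step can be skipped at the price of a factor $\log^2k$ in the exponent. There is no conflict with the hardness of computing decompositions. Different rules may come from unrelated submatrices, and nothing in our algorithm assembles them into a tree.

The main open problem is to remove the remaining factor. Can Independent Set be solved in time $2^{O(k)}n^{O(1)}$ from the graph alone, and hence in polynomial time on all graphs of logarithmic boolean-width? Our two logarithms have separate sources. One counts the shrinking steps in Lemma~\ref{lem_container}, and the other the doubling rounds in Lemma~\ref{lem_doubling}. A positive answer would follow from a purely algebraic statement, namely Theorem~\ref{thm_compress} with $2^{O(K)}$ in place of $2^{O(K\log^2K)}$. Section~\ref{sec_algo} would need no change.

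Two other limitations come from working with polynomials. We use random points to compute ranks, and our runtime is polynomial in the weights rather than in their length. Can either be avoided? Finally, the constants of Lemma~\ref{lem_dense} make the algorithm impractical. It would be useful to know how unevenly the sets really have to be split.

\end{document}
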